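\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{propos}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the explicit formula for spherical functions on $U(2n)/(U(n)\times U(n))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Consider a homogeneous space of a reductive $p$-adic group with a maximal compact subgroup $K$. Averaging over $K$ a product of complex powers of relative invariants of a Borel subgroup produces a Hecke eigenfunction, called a spherical function. One would like to evaluate this average as a sum over the Weyl group $W$.

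For the group itself the answer is the formula of I.~G.~Macdonald \cite{M1}. W.~Casselman rederived it from intertwining operators and Iwahori-fixed vectors (\cite{Cas}, \cite{CS}). His method was extended to homogeneous spaces by Y.~Hironaka \cite{H2}, and to spherical varieties of split groups by Y.~Sakellaridis \cite{Sak}.

For the forms $X_T$ of $U(2n)/(U(n)\times U(n))$ attached to unramified hermitian matrices $T$, Hironaka \cite{H1} found the functional equations, the possible poles and zeros, and the explicit formula. Her proof starts from the theory of spherical functions on hermitian forms. It then applies the general expression formula of \cite{H2} to a vector of $2^{n-1}$ finer spherical functions, which requires a study of stabilizers on all non-open Borel orbits. Hironaka and Y.~Komori \cite{HK} treated another model of the space by the same general formula, and their results were extended to dyadic fields in \cite{H3}. M.~Corato-Zanarella \cite{CZ} recovered the Hecke module structure by lattice counting and straightening relations.

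Here we prove Theorems 2.6, 2.9, 3.1 and 3.3 of \cite{H1} directly from the defining integral, for every $T$, every point and every residual characteristic. The idea is to average only over the principal congruence subgroup of $K$. At a suitable point of each $K$-orbit this partial average $\Phi$ is a monomial. One identity on the projective line shows that a weighted symmetrization $\sum_{\sigma\in W}\sigma(H\Phi)$ is invariant under each simple rank one subgroup of $K$, and so is constant on the orbit. It therefore equals its own mean over $K$, and this equality is the explicit formula.

We use no representation theory, Bruhat decomposition or classification of Borel orbits, and no earlier result on spherical functions. Even the rationality of the integral comes out of the proof. Three classical facts are quoted: the diagonalization of unramified hermitian matrices, divisibility by the Weyl denominator, and Macdonald's identity for the Poincar\'e polynomial of $W$.

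In \S1 we define the spherical function and reduce to the points $x_\lambda$. In \S2 we prove the rank one identity and the functional equations. In \S3 we deduce the explicit formula (Theorem~\ref{main}) and the location of poles and zeros (Corollary~\ref{poles}). Earlier ideas on which the argument draws are recorded in Remarks~\ref{rem1}, \ref{rem2} and \ref{rem3}.

\section{The spherical function and the $K$-orbits}

\noindent{\bf 1.1.}
Let $k$ be a $p$-adic field with prime element $\pi$ and residue field of order $q$, and let $k'/k$ be the unramified quadratic extension. We write $N$ for its norm, $v$ for the valuation of $k'$ with $v(\pi)=1$, and $A^*$ for the conjugate transpose of a matrix $A$. Fix $\xi$ with $\calO_{k'}=\calO_k+\calO_k\xi$ and $\xi+\xi^*=1$. Then $\theta=\xi-\xi^*$ is a unit and $\theta^*=-\theta$. The norm maps $\calO_{k'}^\times$ onto $\calO_k^\times$ and $1+\pi\calO_{k'}$ onto $1+\pi\calO_k$. We need the following standard fact (\cite{Jac}, \S7).

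\begin{itemize}
\item[(D)] For a hermitian $A\in M_n(k')$ there is $h\in GL_n(\calO_{k'})$ such that $hAh^*$ is diagonal, each diagonal entry being $0$ or a power of $\pi$.
\end{itemize}

Let $K$ be the group of matrices in $GL_{2n}(\calO_{k'})$ which are unitary for $\left(\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right)$. For a nondegenerate hermitian $T\in M_n(k')$, it acts by left multiplication on
\[
\frX_T=\Big\{x=\binom{x_1}{x_2}\ \Big|\ x_1,x_2\in M_n(k'),\ x_1^*x_2+x_2^*x_1=T\Big\},
\]
and on $X_T=\frX_T/U(T)$. Let $f_i(x)$ be the upper left $i\times i$ minor of $x_2T^{-1}x_2^*$, with $f_0=1$. For $z\in\C^n$ and $\mu\in\Z^n$ put $Z_i=q^{z_i}$ and $Z^\mu=q^{\pair{\mu}{z}}$, where $\pair{\mu}{z}=\sum_i\mu_iz_i$. Set
\begin{equation}\label{m}
m(x)=\big(-q^{1/2}Z_n\big)^{v(f_n(x))}\prod_{i=1}^{n-1}\big(-qZ_i/Z_{i+1}\big)^{v(f_i(x))},
\end{equation}
where any power with exponent $v(0)=\infty$ means $0$. A nonzero $m(x)$ is a monomial in which $Z_i$ has the exponent $v(f_i(x))-v(f_{i-1}(x))$. In the notation of \cite{H1}, $m(x)$ is $|f_T(x)|^{s+\varepsilon}$, and the spherical function is
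\begin{equation}\label{omega}
\omega_T(x;z)=\int_K m(\kappa x)\,d\kappa .
\end{equation}
All Haar measures have total mass $1$. The integral converges absolutely when the $n$ bases in (\ref{m}) have absolute value at most $1$, because the $v(f_i)$ are bounded below on $Kx$.

\medskip\noindent{\bf 1.2.}
For $h\in GL_n(\calO_{k'})$ and $a=-a^*\in M_n(\calO_{k'})$, the group $K$ contains
\[
\widetilde h=\begin{pmatrix}h^{*-1}&0\\0&h\end{pmatrix},\qquad
n^+(a)=\begin{pmatrix}1_n&a\\0&1_n\end{pmatrix},\qquad
n^-(a)=\begin{pmatrix}1_n&0\\a&1_n\end{pmatrix}.
\]
We single out the following subgroups of $K$, writing $x^{(j)}$ for the $j$-th row of $x$.
\begin{itemize}
\item $L_0$ consists of the diagonal matrices in $K$.
\item For $1\le i<n$, $L_i\cong GL_2(\calO_{k'})$ consists of the $\widetilde h$ with $h=\Diag(1_{i-1},l,1_{n-i-1})$.
\item $L_n\cong SL_2(\calO_k)$, where $l$ multiplies $\binom{x^{(2n)}}{\theta x^{(n)}}$ from the left and fixes the other rows.
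\end{itemize}
The last action is unitary: the rows $w=x^{(2n)}$ and $w'=\theta x^{(n)}$ contribute $\theta^{-1}(w^*w'-w'^*w)$ to $x_1^*x_2+x_2^*x_1$, and this is $SL_2(k)$-invariant. Let $K'$ be the subgroup generated by $L_0,\dots,L_n$. We call $x$ \emph{primitive} if it is integral and has rank $n$ modulo $\pi$.

\begin{lem}\label{prim}
Every primitive $x\in\frX_T$ lies in the $K'$-orbit of $\binom{\xi T}{1_n}$.
\end{lem}

\begin{proof}
By Gaussian elimination, $K'$ contains every $\widetilde h$. The group $L_n$ contains $n^\pm(a)$ for $a=\Diag(0,\dots,0,\theta b)$, $b\in\calO_k$. Conjugating by the $\widetilde h$, taking products and applying (D) to $\theta^{-1}a$, we see that $K'$ contains every $n^\pm(a)$.

We first make $x_2$ invertible, working modulo $\pi$. Suppose that $x_2w=0$ for a vector $w\ne0$. Then $x_1w\neq0$. A vector space is not the union of two proper subspaces, so there is a vector $u\notin\mathrm{Im}(x_2)$ with $u^*x_1w\ne0$. The element $n^-(\theta uu^*)$, formed with a lift of $u$, replaces $x_2$ by $x_2+\theta uu^*x_1$. The kernel of this matrix is $\mathrm{Ker}(x_2)\cap\mathrm{Ker}(u^*x_1)$, which does not contain $w$. After at most $n$ such steps we have $x_2\in GL_n(\calO_{k'})$.

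A suitable $\widetilde h$ now makes $x_2=1_n$. Then $x_1+x_1^*=T$, so $a=\xi T-x_1$ is integral and $a^*=-a$. It remains to apply $n^+(a)$.
\end{proof}

Let $\Lambda_n^+=\{\lambda\in\Z^n\mid\lambda_1\ge\dots\ge\lambda_n\ge0\}$. For $\lambda\in\Lambda_n^+$ put
\[
\pi^\lambda=\Diag(\pi^{\lambda_1},\dots,\pi^{\lambda_n}),\qquad x_\lambda=\binom{\xi\pi^\lambda}{1_n}\in\frX_{\pi^\lambda}.
\]

\begin{propos}\label{cartan}
For each $x\in\frX_T$ there is a unique $\lambda\in\Lambda_n^+$, the \emph{type} of $x$, such that $x\in Kx_\lambda h$ for some $h\in GL_n(k')$. Moreover $T=h^*\pi^\lambda h$ and $\omega_T(x;z)=\omega_{\pi^\lambda}(x_\lambda;z)$.
\end{propos}

\begin{proof}
By (D), the lattice $x\,k'^{\,n}\cap\calO_{k'}^{2n}$ has a basis with Gram matrix $\pi^\lambda$ for some $\lambda\in\Lambda_n^+$. Write this basis as the columns of $xh^{-1}$. Then $xh^{-1}$ is a primitive element of $\frX_{\pi^\lambda}$, so it lies in $Kx_\lambda$ by Lemma~\ref{prim}. Conversely, if $xh^{-1}\in Kx_\lambda$, its columns form such a basis, so $\lambda$ is determined by the elementary divisors of any Gram matrix of the lattice. Finally, $x_2T^{-1}x_2^*$ is unchanged when $(x,T)$ is replaced by $(xh^{-1},h^{*-1}Th^{-1})$.
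\end{proof}

\noindent{\bf 1.3.}
Let $W$ be the group of signed permutations of the unit vectors $e_1,\dots,e_n$. The positive short and long roots are
\[
\Sigma_s^+=\{e_i\pm e_j\mid i<j\},\qquad \Sigma_\ell^+=\{2e_i\mid 1\le i\le n\},\qquad \Sigma^+=\Sigma_s^+\cup\Sigma_\ell^+ .
\]
The simple roots are $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=2e_n$, with reflections $\sigma_1,\dots,\sigma_n$. For $\alpha\in\Sigma^+$ set
\[
t_\alpha=\begin{cases}-q^{-1}&(\alpha\text{ short})\\ q^{-1}&(\alpha\text{ long}),\end{cases}\qquad
H_\alpha=\frac{1-t_\alpha Z^\alpha}{1-Z^\alpha},\qquad
G_\alpha=\begin{cases}\dfrac{1+Z^\alpha}{1-q^{-1}Z^\alpha}&(\alpha\text{ short})\\ 1&(\alpha\text{ long}),\end{cases}
\]
and put $H=H(z)=\prod_{\alpha\in\Sigma^+}H_\alpha$ and $G=G(z)=\prod_{\alpha\in\Sigma^+}G_\alpha$.

To avoid analytic continuation we work with formal series. Let $\calR=\C[Z_1^{\pm1},\dots,Z_n^{\pm1}]$, let $\calF$ be its field of fractions, and let $\widehat\calR$ be the $\calR$-module of all formal sums $\sum_{\mu\in\Z^n}a_\mu Z^\mu$. Integrals of $m$ are taken coefficient by coefficient, so they belong to $\widehat\calR$. We use the same symbols for their images in the $\calF$-vector space
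\[
\calM=\calF\otimes_\calR\widehat\calR .
\]
Since localization is exact, $\calF\subset\calM$. The group $W$ acts compatibly on all these spaces by $\sigma(Z^\mu)=Z^{\sigma\mu}$. A series $S$ equals $P_1/P_2\in\calF$ in $\calM$ exactly when $P_3(P_2S-P_1)=0$ for some nonzero $P_3\in\calR$. In that case the sum of $S$ is the rational function $P_1/P_2$ on any open set of absolute convergence. Hence it suffices to evaluate (\ref{omega}) in $\calM$.

\begin{rem}\label{rem1}
Proposition~\ref{cartan} is the Cartan decomposition expected in \cite{H1}, Remark 4.2. For the model by unitary hermitian matrices it was proved in \cite{HK} and \cite{H3}. Working with formal series modulo torsion is a familiar device in counting lattice points of polyhedra (cf.~\cite{Law}).
\end{rem}

\section{A rank one identity and the functional equations}

Let $K(\pi)$ be the normal subgroup of $K$ defined by $\kappa\equiv1_{2n}\pmod\pi$, and set
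\[
\Phi(x)=\int_{K(\pi)}m(\kappa x)\,d\kappa\qquad(x\in\frX_T).
\]
This section is devoted to the following theorem.

\begin{thm}\label{feq}
The following hold in $\calM$.

{\rm(i)} For $1\le i\le n$, the function $x\mapsto(1+\sigma_i)\big(H_{\alpha_i}\Phi(x)\big)$ on $\frX_T$ is $L_i$-invariant.

{\rm(ii)} For every $x\in\frX_T$, the element $G\cdot\omega_T(x;z)$ is $W$-invariant.
\end{thm}

We fix $i$ and abbreviate $\alpha=\alpha_i$, $\sigma=\sigma_i$, $L=L_i$, $t=t_\alpha$ and $y=Z^\alpha$. Put
\[
\begin{array}{llll}
F=k',&\delta=2,&\nu_r(c,d)=v\big(N(c)+\pi^rN(d)\big)&\quad\text{if }i<n,\\[1mm]
F=k,&\delta=1,&\nu_r(c,d)=\min\{v(c),\,r+v(d)\}&\quad\text{if }i=n.
\end{array}
\]
Here $r\ge0$ is an integer and $(c,d)\in\calO_F^2$ is nonzero modulo $\pi$, so $\nu_r$ is a function on $\mathbb P^1(F)$. The residue field of $F$ has $Q=q^\delta$ elements. In both cases
\begin{equation}\label{gamma}
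(y/t)^\delta=Qy^\delta,\qquad
\gamma:=\frac{H_\alpha}{G_\alpha}=\frac{1-Q^{-1}y^\delta}{1-y^\delta},\qquad
\gamma+\sigma(\gamma)=1+Q^{-1}.
\end{equation}

\medskip\noindent{\bf 2.1.}
The line $\mathbb P^1(F)$ is the disjoint union of the $Q+1$ residue discs
\[
D_a=\{(a+\pi u:1)\mid u\in\calO_F\}\quad(a\in\calO_F/\pi\calO_F),\qquad D_\infty=\{(1:\pi u)\mid u\in\calO_F\}.
\]
Let $I_r(D)$ be the mean of $(y/t)^{\nu_r}$ over the disc $D$ with respect to $du$, and put $J_r=\sum_DI_r(D)$. These are power series in $y$.

\begin{lem}\label{line}
For every $r\ge0$ and every residue disc $D$, the series $(1+y)I_r(D)$ is a polynomial, and
\begin{equation}\label{disc}
H_\alpha I_r(D)+y^r\sigma\big(H_\alpha I_r(D)\big)=Q^{-1}G_\alpha J_r .
\end{equation}
\end{lem}

\begin{proof}
The function $\nu_r$ vanishes on $D$, so that $I_r(D)=1$, apart from two exceptions:
\begin{itemize}
\item $r\ge1$ and $D=D_0$;
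\item $r=0$, $i<n$, and $D$ is one of the $q+1$ discs $D_a$ with $N(a)\equiv-1\pmod\pi$.
\end{itemize}
In the second case $N(a+\pi u)+1$ is uniformly distributed on $\pi\calO_k$, whence
\[
I_0(D)=\sum_{j\ge1}(q-1)q^{-j}(-qy)^j=-\frac{(q-1)y}{1+y}.
\]
Thus for each $r$ all exceptional discs have the same mean. Consequently
\begin{equation}\label{multiple}
I_r(D)-1\in\C\cdot(J_r-Q-1)\qquad\text{for every }D.
\end{equation}

Next we compute $J_r$. For $r<\delta$, the above description gives
\[
J_0=q+1\quad(i=n);\qquad J_0=\frac{(q-1)(q-y)}{1+y},\quad J_1=q^2-qy\quad(i<n),
\]
where for $J_1$ we use that $\nu_1=1$ on $D_0$. For $r\ge\delta$ we have $\nu_r(\pi u,1)=\delta+\nu_{r-\delta}(u,1)$, and $(u:1)$ runs over the $Q$ discs other than $D_\infty$. Hence $I_r(D_0)=y^\delta(J_{r-\delta}-1)$, that is,
\begin{equation}\label{rec}
J_r=Q+y^\delta(J_{r-\delta}-1).
\end{equation}
So $(1+y)J_r$ is a polynomial, and by (\ref{multiple}) so is $(1+y)I_r(D)$. We claim that
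\begin{equation}\label{J}
Q^{-1}G_\alpha J_r=H_\alpha+y^r\sigma(H_\alpha).
\end{equation}
The right side is $1+t$ for $r=0$ and $1+y$ for $r=1$, in agreement with the initial values. Since $Q\gamma(1-y^\delta)=Q-y^\delta$, every sequence $Q\gamma+Ay^r$ with $A$ independent of $r$ satisfies (\ref{rec}). This proves (\ref{J}).

Finally, consider the $\C$-linear map $B(f)=H_\alpha f+y^r\sigma(H_\alpha f)$ on $\C(y)$. We have $y^r\sigma(B(1))=B(1)$, and (\ref{J}) says that $H_\alpha J_r=Q\gamma B(1)$. Therefore
\[
B(J_r)=Q\big(\gamma+\sigma(\gamma)\big)B(1)=(Q+1)B(1).
\]
So $B$ annihilates $J_r-Q-1$, and (\ref{multiple}) gives $B(I_r(D))=B(1)=Q^{-1}G_\alpha J_r$.
\end{proof}

\noindent{\bf 2.2.}
We now describe $m$ on an $L$-orbit. Elements of $L$ are regarded as $2\times2$ matrices over $\calO_F$, as in \S1.2.

\begin{lem}\label{orbit}
Consider an $L$-orbit in $\frX_T$ on which $m$ is not identically zero. There are a point $x^\circ$ of the orbit and an integer $r\ge0$ such that $M=m(x^\circ)$ satisfies
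\[
\sigma(M)=y^rM,\qquad m(lx^\circ)=M\cdot(y/t)^{\nu_r(c,d)}\quad(l\in L),
\]
where $(c,d)$ is the first row of $l$.
\end{lem}

\begin{proof}
For $j\ne i$, an element of $L$ multiplies $f_j$ by a unit, so $v(f_j)$ is finite and constant on the orbit.

Let $i<n$. In the upper left block of size $i+1$ of $x_2T^{-1}x_2^*$, take the Schur complement $A(x)$ of the upper left block of size $i-1$. It is a hermitian $2\times2$ matrix with
\[
A(lx)=lA(x)l^*,\qquad A(x)_{11}=\frac{f_i(x)}{f_{i-1}(x)},\qquad \det A(x)=\frac{f_{i+1}(x)}{f_{i-1}(x)} .
\]
By (D) we can choose $x^\circ$ with $A(x^\circ)=\pi^a\Diag(1,\pi^r)$, $r\ge0$. The exponents of $Z_i$ and $Z_{i+1}$ in $M$ are $a$ and $a+r$, and $f_i(lx^\circ)=(N(c)+\pi^rN(d))f_i(x^\circ)$. This gives both assertions.

Let $i=n$. If $f_n(x)\ne0$, put $S=x_1x_2^{-1}$ and $\zeta=\theta S_{nn}$. The equation defining $\frX_T$ reads $S+S^*=(x_2T^{-1}x_2^*)^{-1}$. Taking its $(n,n)$-entry, and using the linearity of $\det x_2$ in the last row, we get
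\[
\zeta-\zeta^*=\theta\,\frac{f_{n-1}(x)}{f_n(x)},\qquad f_n(lx)=N(c+d\zeta)f_n(x).
\]
Choose $x^\circ$ in the compact orbit with $v(f_n)$ minimal. Taking $(c,d)=(0,1)$ shows that its $\zeta$ is integral. For $a\in\calO_k$, the element $\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)\in L$ fixes $x_2$ and adds $a$ to $\zeta$, so we may assume $\zeta=b\xi$ with $b\in\calO_k$. Then $b=f_{n-1}(x^\circ)/f_n(x^\circ)$. With $r=v(b)$, the exponent of $Z_n$ in $M$ is $-r$, and $v(c+db\xi)=\nu_r(c,d)$. Since $(-q^{1/2}Z_n)^2=y/t$, both assertions follow.
\end{proof}

\noindent{\bf 2.3.} {\it Proof of Theorem~\ref{feq}.}
Put $L(\pi)=L\cap K(\pi)$ and
\[
\phi(x)=\int_{L(\pi)}m(lx)\,dl,\qquad \psi(x)=\int_Lm(lx)\,dl .
\]
As $l$ runs over a coset of $L(\pi)$, the point $(c:d)$ is uniformly distributed on one residue disc. Indeed, right multiplication by the elementary matrices in $L(\pi)$ translates the coordinate $u$ of the disc. All discs occur equally often, because $L$ permutes them transitively. By Lemma~\ref{orbit}, either $\phi(x)=\psi(x)=0$, or
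\[
\phi(x)=M\,I_r(D)\ \text{ for some }D,\qquad \psi(x)=\frac{M\,J_r}{Q+1}.
\]
The Laurent polynomial $P=(1-y^2)(1-y^{-2})(q-y)(q-y^{-1})$ is $\sigma$-invariant, and $PH_\alpha$ and $PG_\alpha$ lie in $(1+y)\calR$. Multiplying (\ref{disc}) by $PM$, we obtain for every $x\in\frX_T$
\begin{equation}\label{local}
(1+\sigma)\big(PH_\alpha\cdot\phi(x)\big)=(1+Q^{-1})\,PG_\alpha\cdot\psi(x).
\end{equation}
Both sides are Laurent polynomials by Lemma~\ref{line}, so (\ref{local}) holds in $\widehat\calR$ itself. Each coefficient of (\ref{local}) is a finite linear relation, independent of $x$, among the coefficients of $\phi(x)$ and $\psi(x)$. We may therefore replace $x$ by $\kappa x$, integrate with respect to $\kappa$, and then cancel $P$ in $\calM$.

Integration over $K(\pi)$ gives
\begin{equation}\label{DL}
(1+\sigma)\big(H_\alpha\Phi(x)\big)=(1+Q^{-1})\,G_\alpha\int_{K(\pi)}\psi(\kappa x)\,d\kappa .
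\end{equation}
The right side is $L$-invariant, because $\psi$ is $L$-invariant and $L$ normalizes $K(\pi)$. This proves (i).

Integration over $K$ gives
\[
(1+\sigma)\big(H_\alpha\,\omega_T(x;z)\big)=(1+Q^{-1})\,G_\alpha\,\omega_T(x;z),
\]
so $G_\alpha\,\omega_T(x;z)$ is $\sigma$-invariant. So is $G/G_\alpha$, since $\sigma$ permutes $\Sigma^+\setminus\{\alpha\}$ and preserves lengths. As the $\sigma_i$ generate $W$, we obtain (ii). \qed

\begin{rem}\label{rem2}
Averaging over a rank one subgroup to obtain a functional equation is the method of \cite{H1}, \S2.2, and for $i=n$ formula (\ref{J}) is equivalent to Proposition 2.1 (ii) there. The additional information in (\ref{disc}) is that a single residue disc determines the whole integral. Formula (\ref{DL}) is a relation of Demazure--Lusztig type. Such relations are known for Iwahori-fixed vectors in Whittaker and spherical models (\cite{BBL}, \cite{BBF}, and \cite{FFG} for quasi-split groups).
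\end{rem}

\section{Explicit formula, possible poles and zeros}

\noindent{\bf 3.1.}
For $\lambda\in\Lambda_n^+$ set
\[
c_\lambda=(-1)^{\sum_i\lambda_i(n-i+1)}\,q^{-\sum_i\lambda_i(n-i+\frac12)},\qquad
C=\frac{\prod_{i=1}^{2n}\big(1-(-q^{-1})^i\big)}{(1-q^{-2})^n}.
\]

\begin{thm}[\cite{H1}, Theorems 3.1 and 3.3]\label{main}
Let $T$ be any nondegenerate hermitian matrix of size $n$, and let $x\in\frX_T$ have type $\lambda$. Then $\omega_T(x;z)$ is a rational function of $q^{z_1},\dots,q^{z_n}$, namely
\[
\omega_T(x;z)=\frac{c_\lambda}{C\,G(z)}\sum_{\sigma\in W}q^{-\pair{\lambda}{\sigma(z)}}H(\sigma(z)).
\]
\end{thm}

The constant $C$ comes from Macdonald's identity for the Poincar\'e polynomial (\cite{M2}, \S2). In type $B_n$, with $W$ permuting and inverting variables $Y_1,\dots,Y_n$, it states
\[
\sum_{\sigma\in W}\sigma\Bigg(\prod_{i<j}\frac{(1-aY_i/Y_j)(1-aY_iY_j)}{(1-Y_i/Y_j)(1-Y_iY_j)}\prod_i\frac{1-bY_i}{1-Y_i}\Bigg)
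=\prod_{i=1}^n\frac{(1+a^{i-1}b)(1-a^i)}{1-a}.
\]
For $Y_i=Z_i^2$, $a=q^{-2}$ and $b=q^{-1}$ it becomes
\begin{equation}\label{poincare}
\sum_{\sigma\in W}\sigma(H/G)=C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{cartan} it is enough to treat the point $x_\lambda$, with $T=\pi^\lambda$. For $\kappa\in K(\pi)$, the matrix $b=(\kappa x_\lambda)_2$ is congruent to $1_n$ modulo $\pi$. The Cauchy--Binet formula gives
\[
f_i(\kappa x_\lambda)=\sum_{|E|=i}N(b_E)\,\pi^{-\sum_{j\in E}\lambda_j},
\]
where $b_E$ is the minor of $b$ with rows $1,\dots,i$ and columns $E\subset\{1,\dots,n\}$. This minor is a unit for $E=\{1,\dots,i\}$ and is divisible by $\pi$ otherwise. Since $\lambda_1\ge\dots\ge\lambda_n$, we get $v(f_i(\kappa x_\lambda))=-(\lambda_1+\dots+\lambda_i)$, and so
\begin{equation}\label{monomial}
\Phi(x_\lambda)=c_\lambda Z^{-\lambda}.
\end{equation}

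Now define
\[
\Xi(x)=\sum_{\sigma\in W}\sigma\big(H\,\Phi(x)\big)\in\calM\qquad(x\in\frX_T).
\]
For $1\le i\le n$ the quotient $H/H_{\alpha_i}$ is $\sigma_i$-invariant, hence
\[
\Xi(x)=\sum_{\sigma\in W/\langle\sigma_i\rangle}\sigma\Big(\frac{H}{H_{\alpha_i}}\cdot(1+\sigma_i)\big(H_{\alpha_i}\Phi(x)\big)\Big).
\]
By Theorem~\ref{feq} (i), $\Xi$ is $L_i$-invariant. It is also $L_0$-invariant, since $L_0$ preserves $m$ and normalizes $K(\pi)$. Thus $\Xi$ is $K'$-invariant. All points of $Kx_\lambda$ are primitive, so Lemma~\ref{prim} shows that $\Xi(\kappa x_\lambda)=\Xi(x_\lambda)$ for every $\kappa\in K$.

Take the mean of this equality over the finite set $K(\pi)\backslash K$. The mean of $\Phi(\kappa x_\lambda)$ is $\omega_T(x_\lambda;z)$. By Theorem~\ref{feq} (ii) and (\ref{poincare}),
\begin{equation}\label{final}
\Xi(x_\lambda)=\sum_{\sigma\in W}\sigma\Big(\frac HG\cdot G\,\omega_T(x_\lambda;z)\Big)=C\,G\,\omega_T(x_\lambda;z).
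\end{equation}
By (\ref{monomial}), the left side is $c_\lambda\sum_\sigma\sigma(Z^{-\lambda}H)\in\calF$. This proves the formula in $\calM$, and hence, by \S1.3, for the convergent integral.
\end{proof}

\begin{rem}\label{rem3}
Identity (\ref{final}) is the sum of the components of the vector formula in \cite{H1}, \S3.1, which is taken there from \cite{H2}, Theorem 2.6. The definition of $\Xi$ is suggested by the known expression of the symmetrizer of a finite Hecke algebra as a weighted sum over $W$ (\cite{M3}, \S5.5; \cite{Op}, Lemma 2.27). Neither result is used above.
\end{rem}

\noindent{\bf 3.2.}
Since Theorem~\ref{main} covers every point, it also locates the poles and zeros.

\begin{cor}[\cite{H1}, Theorems 2.6 and 2.9]\label{poles}
For every $T$ and $x\in\frX_T$, the function $G(z)\,\omega_T(x;z)$ belongs to $\C[q^{\pm z_1},\dots,q^{\pm z_n}]^W$; in particular it is entire. For $\sigma\in W$,
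\[
\omega_T(x;z)=\prod_{\alpha\in\Sigma_s^+,\ -\sigma(\alpha)\in\Sigma^+}\frac{1-q^{\pair{\alpha}{z}-1}}{q^{\pair{\alpha}{z}}-q^{-1}}\ \cdot\ \omega_T(x;\sigma(z)).
\]
\end{cor}

\begin{proof}
Put $\rho=(n,n-1,\dots,1)$ and $\Delta=Z^{-\rho}\prod_{\alpha\in\Sigma^+}(1-Z^\alpha)$. As $\Z^n$ is the weight lattice of type $C_n$, the Weyl denominator $\Delta$ is anti-invariant under $W$ and divides every anti-invariant element of $\calR$ (\cite{Bou}, VI, \S3.3). Since $\Delta H\in\calR$, we get
\[
\sum_{\sigma\in W}\sigma(Z^{-\lambda}H)=\Delta^{-1}\sum_{\sigma\in W}\det(\sigma)\,\sigma(Z^{-\lambda}\Delta H)\in\calR^W,
\]
which is the first assertion. It follows that $\omega_T(x;z)=G(\sigma(z))G(z)^{-1}\omega_T(x;\sigma(z))$. In this quotient the factors with $\sigma(\alpha)\in\Sigma^+$ cancel, and each remaining $\alpha\in\Sigma_s^+$ contributes
\[
\frac{1+Z^{-\alpha}}{1-q^{-1}Z^{-\alpha}}\cdot\frac{1-q^{-1}Z^\alpha}{1+Z^\alpha}=\frac{1-q^{-1}Z^\alpha}{Z^\alpha-q^{-1}}.\qedhere
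\]
\end{proof}

\begin{rem}
The applications in \cite{H1} to the spherical Fourier transform (\S4) and to hermitian Siegel series (\S5) are deduced there from the statements of Theorem~\ref{main} and Corollary~\ref{poles}. Those deductions apply unchanged, and we do not repeat them.
\end{rem}

\end{document}
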